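\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}

\begin{document}
\begin{frontmatter}
\title{An elementary construction of high-chromatic tournament parts with no
complete pair of cyclic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, van der Holst, and Wang recently refuted a conjecture of Nguyen, Scott,
and Seymour. They showed that a tournament can consist of two parts of
arbitrarily large chromatic number although no two cyclic triangles, one from
each part, form a complete pair. Their argument rests on Erd\H{o}s's graphs of
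large girth and chromatic number, together with the Borsuk--Ulam theorem or
Tucker's lemma. We give a short proof that needs none of these. It starts from
an explicit variant of a shift graph, and obtains one chromatic bound from
Ramsey's theorem and the other from Parseval's identity.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Throughout, graphs are finite and simple, tournaments are finite, and
$[n]=\{1,\ldots,n\}$. Three vertices of a tournament that span a directed
cycle form a \emph{cyclic triangle}, and a vertex set containing no cyclic
triangle is \emph{transitive}. The \emph{chromatic number} $\chi(T)$ of a
tournament $T$ is the least number of transitive sets needed to cover $V(T)$.
For a graph, $\chi$ has its usual meaning. We write $T[X]$ for the
subtournament on a set $X$. Disjoint sets $X$ and $Y$ form a \emph{complete
pair}, written $X\Rightarrow Y$, if $x\to y$ for all $x\in X$ and $y\in Y$.

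Nguyen, Scott, and Seymour~\cite{NSS} studied which complete pairs are forced
by large chromatic number. They showed that one can find a cyclic triangle
complete to a set of large chromatic number, and asked whether both sets can
have large chromatic number. That question is equivalent to a problem of
El-Zahar and Erd\H{o}s~\cite{KN}, which Liu and Meng~\cite{LM} have now
answered in the negative.

Less is forced when the two sets must lie in prescribed parts. Gir\~ao et
al.~\cite{GHILMSS} found tournaments with two parts of arbitrarily large
chromatic number in which the out-neighbours of any vertex in the opposite part
can be covered by two transitive sets. This left the following statement open.

\begin{conjecture}[{\cite[Conjecture 2.8]{NSS}}]
\label{conj:NSS}
For some integer $d$, any two disjoint vertex sets of a tournament that both
induce chromatic number at least $d$ contain cyclic triangles, one in each set,
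that form a complete pair in one of the two directions.
\end{conjecture}

Chen, van der Holst, and Wang~\cite{CHW} disproved it; their result is
Theorem~\ref{thm:main} below. They take a graph $G$ of large girth and chromatic
number from Erd\H{o}s's theorem~\cite{Erdos}, and build a tournament from $G$
and a graph $\B(G)$ of binary functions on $G$. The difficulty is to show that
$\chi(\B(G))$ is large. They do so with the Borsuk--Ulam theorem, and again with
its combinatorial counterpart, Tucker's lemma.

In this note we choose $G$ so that the difficulty reduces to a second-moment
calculation. The only theorem we quote without proof is Ramsey's. The price is
that our tournaments are much larger. Also, the bound on $\chi(\B(G))$
in~\cite{CHW} holds for every nonbipartite graph of large odd girth, whereas we
treat only the graph that we need.

The graph $\B(G)$, Lemma~\ref{lem:trianglefree}, and the passage from graphs to
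tournaments are taken from~\cite{CHW}, where completions of partial sign
functions also appear. What is new is the proof of Lemma~\ref{lem:main}, which
combines three known ideas. Our graph is a variant of the shift graphs of
Erd\H{o}s and Hajnal~\cite{EH}, and we bound its chromatic number by the usual
Ramsey argument. Shift graphs are almost bipartite~\cite{EHS}, and we use a
familiar way of seeing this, namely the parity of the position of a random
minimum. Finally, we bound independent sets by Fourier expansion, as
in~\cite{ADFS}; the estimate involved is a case of the variance drop lemma of
Madiman and Barron~\cite[Lemma 2]{MB}.

Section~\ref{sec:construction} derives the theorem from Lemma~\ref{lem:main},
and Section~\ref{sec:proofs} proves that lemma.

\section{The construction}
\label{sec:construction}

Our goal is the following theorem.

\begin{theorem}[Chen--van der Holst--Wang~\cite{CHW}]
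\label{thm:main}
Let $d$ be a positive integer. There is a tournament $T$ whose vertex set is
the disjoint union of sets $X$ and $Y$ with
$$
 \chi(T[X])\ge d\qquad\text{and}\qquad\chi(T[Y])\ge d,
$$
such that no cyclic triangles $C_X\subseteq X$ and $C_Y\subseteq Y$ satisfy
$C_X\Rightarrow C_Y$ or $C_Y\Rightarrow C_X$.
\end{theorem}

Let $G$ be a graph. We say that two functions $f,g:V(G)\to\{-1,1\}$
\emph{clash} on an edge $uv$ if
$$
 f(u)=f(v)=g(u)=g(v).
$$
The \emph{binary function graph} $\B(G)$ has all functions $V(G)\to\{-1,1\}$ as
its vertices, and joins two distinct functions when they clash on no edge of
$G$. The next lemma, proved in Section~\ref{sec:proofs}, replaces both
Erd\H{o}s's theorem and the topological lemma of~\cite{CHW}.

\begin{lemma}
\label{lem:main}
For every integer $q\ge2$, there is a triangle-free graph $G$ with $\chi(G)>q$
and $\chi(\B(G))\ge q$.
\end{lemma}

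\begin{lemma}[\cite{CHW}]
\label{lem:trianglefree}
The graph $\B(G)$ has no triangle when $\chi(G)>6$.
\end{lemma}

\begin{proof}
Given three functions $f_1,f_2,f_3$, label each vertex $v$ of $G$ with a triple
$(i,j,b)$ such that $i<j$ and $f_i(v)=f_j(v)=b$. There are only six labels, so
the two ends of some edge receive the same label $(i,j,b)$. Then $f_i$ and
$f_j$ clash on this edge.
\end{proof}

Let $H$ be a graph with linearly ordered vertices. In its \emph{backedge
tournament}, a pair $u<v$ is oriented $v\to u$ when $uv$ is an edge of $H$, and
$u\to v$ when it is not. A directed cycle cannot use forward arcs only, so each
cyclic triangle contains both ends of an edge of $H$. If $H$ is triangle-free,
its backedge tournament has chromatic number at least $\chi(H)/2$
(Proposition~\ref{prop:backedge}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:main} with $q=\max\{2d,6\}$. By
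Lemma~\ref{lem:trianglefree}, both $G$ and $\B(G)$ are triangle-free. Put
$X=V(\B(G))$ and $Y=V(G)$, order these sets arbitrarily, and let $T[X]$ and
$T[Y]$ be the backedge tournaments of $\B(G)$ and $G$. Each has chromatic number
at least $q/2\ge d$. For $f\in X$ and $v\in Y$, let $f\to v$ if $f(v)=1$, and
$v\to f$ otherwise.

Any cyclic triangles $C_X\subseteq X$ and $C_Y\subseteq Y$ contain an edge $fg$
of $\B(G)$ and an edge $uv$ of $G$, respectively. If $C_X\Rightarrow C_Y$ or
$C_Y\Rightarrow C_X$, then $f$ and $g$ clash on $uv$, which contradicts their
adjacency.
\end{proof}

\section{Auxiliary results and the proof of Lemma~\ref{lem:main}}
\label{sec:proofs}

We use Ramsey's theorem in the following standard form, obtained by applying it
once to the subsets of each size $1,\ldots,m$.

\begin{theorem}[Ramsey~\cite{Ramsey}]
\label{thm:ramsey}
For all positive integers $m$ and $q$, there is an integer $n$ with the
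following property. Whenever the subsets of $[n]$ are colored with $q$ colors,
there is an $m$-element set $R\subseteq[n]$ such that the color of a subset of
$R$ depends only on its size.
\end{theorem}

The fact about backedge tournaments used above is well known;
see~\cite[Theorem 4.1]{NSS}. The argument below is the one in~\cite{GHILMSS}.

\begin{proposition}
\label{prop:backedge}
If $T$ is a backedge tournament of a triangle-free graph $H$, then
$\chi(H)\le2\chi(T)$.
\end{proposition}

\begin{proof}
Let $W$ be transitive in $T$. No $v\in W$ has neighbours $u,w\in W$ in $H$ with
$u<v<w$, since then $uw\notin E(H)$ and $w\to v\to u\to w$. Hence we obtain a
proper $2$-coloring of $H[W]$ by recording whether a vertex has an earlier
neighbour in $W$.
\end{proof}

\subsection{The graph $G$}
\label{subsec:graph}

Fix $q\ge2$, put $k=2q^2$, and take $n$ from Theorem~\ref{thm:ramsey} with
$m=k+q$. The vertices of $G$ are the sets
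$$
 v=\{a_1<\cdots<a_j\}\subseteq[n]\qquad(k\le j\le k+q).
$$
The \emph{children} of this set $v$ are the sets $\{a_2,\ldots,a_{i+1}\}$ with
$k\le i<j$. The edges of $G$ join each vertex to its children.

A child has fewer elements than its parent, and its least element is the second
element of the parent. So two children of one vertex have the same least element
and are nonadjacent. In a triangle, the two smaller sets would be children of
the largest. Thus $G$ is triangle-free.

Now color $V(G)$ with $q$ colors, color the other subsets of $[n]$ arbitrarily,
and let $R=\{a_1<\cdots<a_{k+q}\}$ be given by Theorem~\ref{thm:ramsey}. Among
the $q+1$ sizes $k,\ldots,k+q$, two sizes $i<j$ have the same color on $R$. Then
$\{a_1,\ldots,a_j\}$ and its child $\{a_2,\ldots,a_{i+1}\}$ have the same color.
Hence $\chi(G)>q$.

\subsection{A random binary function}
\label{subsec:random}

Let $\pi$ be a permutation of $[n]$. For a vertex $v=\{a_1<\cdots<a_j\}$, let
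$p_\pi(v)$ be the index $p$ that minimizes $\pi(a_p)$. Call $v$ \emph{central}
for $\pi$ if
$$
 j-k<p_\pi(v)\le k.
$$
When $\pi$ is uniformly random, $p_\pi(v)$ is uniform on $[j]$. Only $2(j-k)$ of
its values are excluded, so
\begin{equation}
 \Pr(v\text{ is not central for }\pi)\le\frac{2q}{k}=\frac1q.
 \label{eq:rare}
\end{equation}

Suppose that $v$ is central, write $p=p_\pi(v)$, and let
$u=\{a_2,\ldots,a_{i+1}\}$ be a child of $v$. Since $k\le i<j$, we have
$$
 0\le i-k<p-1<k\le i.
$$
Thus $a_p$ lies in $u$, in position $p-1$, and it still minimizes $\pi$ there.
The same inequalities show that
\begin{equation}
 u\text{ is central for }\pi\qquad\text{and}\qquad p_\pi(u)=p_\pi(v)-1.
 \label{eq:child}
\end{equation}

For $t\in\{-1,1\}^{V(G)}$, define a vertex $f_{\pi,t}$ of $\B(G)$ by
$$
 f_{\pi,t}(v)=
 \begin{cases}
 (-1)^{p_\pi(v)}&\text{if $v$ is central for $\pi$},\\
 t(v)&\text{otherwise}.
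 \end{cases}
$$
We claim that, for all permutations $\pi,\rho$ and all $t$,
\begin{equation}
 f_{\pi,t}\text{ and }f_{\rho,-t}\text{ are adjacent in }\B(G).
 \label{eq:adjacent}
\end{equation}
Indeed, let $u$ be a child of $v$. If $v$ is central for $\pi$ or for $\rho$,
then by~\eqref{eq:child} one of the two functions takes different values at $u$
and $v$. Otherwise, their values at $v$ are $t(v)$ and $-t(v)$. In neither case
do they clash on $uv$. They are also distinct, because a function that never
clashes with itself is a proper $2$-coloring of $G$, while $\chi(G)>2$.

\subsection{The chromatic number of $\B(G)$}
\label{subsec:parseval}

From now on, $\pi$ and $t$ are independent and uniformly random. For a real
function $\varphi$ on $\{-1,1\}^{V(G)}$ and a set $A\subseteq V(G)$, write
$$
 \widehat\varphi(A)=\E_t\Bigl[\varphi(t)\prod_{v\in A}t(v)\Bigr].
$$
The products $\prod_{v\in A}t(v)$ form an orthonormal basis, which gives
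Parseval's identity
$\E_t[\varphi(t)\psi(t)]=\sum_A\widehat\varphi(A)\widehat\psi(A)$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
It remains to show that $\chi(\B(G))\ge q$. Let $I$ be an independent set of
$\B(G)$, and put $\delta=\Pr(f_{\pi,t}\in I)$. It suffices to prove that
$\delta\le1/q$, since these probabilities sum to $1$ over the classes of a
proper coloring.

Let $\varphi_\pi(t)$ be $1$ if $f_{\pi,t}\in I$ and $0$ otherwise, and put
$h(t)=\E_\pi\varphi_\pi(t)$. Then $\widehat h(\varnothing)=\delta$.
By~\eqref{eq:adjacent}, $\varphi_\pi(t)\varphi_\rho(-t)=0$ for all $\pi,\rho,t$,
so $h(t)h(-t)=0$ for all $t$. The function $t\mapsto h(-t)$ has coefficients
$(-1)^{|A|}\widehat h(A)$, and Parseval's identity yields
\begin{equation}
 0=\sum_A(-1)^{|A|}\,\widehat h(A)^2
 \ge\delta^2-\sum_{A\ne\varnothing}\widehat h(A)^2.
 \label{eq:lower}
\end{equation}

Given $A\ne\varnothing$, fix a vertex $v\in A$. If $v$ is central for $\pi$, then
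$\varphi_\pi$ does not depend on $t(v)$, and so $\widehat\varphi_\pi(A)=0$.
By~\eqref{eq:rare}, therefore, $\widehat\varphi_\pi(A)$ is nonzero with
probability at most $1/q$. The Cauchy--Schwarz inequality gives
$$
 \widehat h(A)^2=\bigl(\E_\pi\widehat\varphi_\pi(A)\bigr)^2
 \le\frac1q\,\E_\pi\bigl[\widehat\varphi_\pi(A)^2\bigr].
$$
Substituting this into~\eqref{eq:lower} and using Parseval's identity once more,
we obtain
$$
 \delta^2\le\frac1q\,\E_\pi\sum_A\widehat\varphi_\pi(A)^2
 =\frac1q\,\E_\pi\E_t\bigl[\varphi_\pi(t)^2\bigr]=\frac\delta q.
$$
Hence $\delta\le1/q$.
\end{proof}

\end{document}
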